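\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{ntt}[thm]{}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\BB}{\mathfrak{B}}
\newcommand{\GG}{\mathfrak{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cc}{\mathfrak{c}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Br}{Br}

\begin{document}

\title{Twisted $\gamma$-filtration via Euler characteristics.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof, over an arbitrary field, of Zainoulline's
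formula for the twisted $\gamma$-filtration on $K_0(G_s)$, where $G_s$ is a
split simple linear algebraic group. Panin's computation of the $K$-theory of
twisted flag varieties is replaced by one identity between Euler
characteristics, obtained from the class of a point.
\end{abstract}

\maketitle

\section{Introduction}

Let $G_s$ be a split simple linear algebraic group over a field $k$, let
$\BB_s$ be its variety of Borel subgroups and let $\BB$ be the twist of
$\BB_s$ by a cocycle $\xi\in Z^1(k,G_s)$. Grothendieck's $\gamma$-filtration
\cite{SGA6} on $K_0(\BB)$ is spanned by products of Chern classes. Its image
under the ring homomorphisms
$$
K_0(\BB)\xrightarrow{\ \res\ }K_0(\BB_s)\xrightarrow{\ q\ }\GG_s\simeq K_0(G_s)
$$
is the twisted $\gamma$-filtration of Zainoulline \cite{Za}.

Torsion in the quotients of the $\gamma$-filtration was studied in \cite{Ka98}
for Severi--Brauer varieties and in \cite{GZ} in connection with the Rost
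invariant. The twisted filtration detects such torsion \cite{Za,Ju}, because it
can be written down in terms of the indexes of the Tits algebras of $\xi$.
This description, \cite[Thm.~4.5]{Za}, is Theorem~\ref{main} below.

The proof in \cite{Za} is a short deduction from a substantial result, Panin's
computation of the $K$-theory of $\BB$ \cite[Thm.~4.2]{Pa94}. The latter rests
on equivariant $K$-theory and on Steinberg's basis of the group ring of the
weight lattice over its Weyl invariants \cite{St75}. Panin's result has
recently been lifted to derived categories by Ananyevskiy and Samokhin
\cite{AS}, starting from a semiorthogonal decomposition of Samokhin and van der
Kallen. All these methods determine the whole group $K_0(\BB)$.

The purpose of this note is to show that the image of $K_0(\BB)$ in $\GG_s$ can
be found directly, with no basis and no decomposition. Write the class of a
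point of $\BB_s$ as a combination $\sum a_\lambda[\LL(\lambda)]$ of line
bundles. The argument consists of two observations.
\begin{itemize}
\item[(i)] The map $q$ is given by Euler characteristics
(Proposition~\ref{formula}):
$$
q(x)=\sum_\lambda a_\lambda\,\chi\big(x\cdot[\LL(\lambda)]\big)\,e^{-\bar\lambda}.
$$
\item[(ii)] If $x$ comes from $\BB$, then $\chi(x\cdot[\LL(\lambda)])$ is
divisible by the index of the Tits algebra of $\lambda$, since cohomology
groups are vector spaces over a division algebra (Lemma~\ref{bundle}).
\end{itemize}
Together they give the image of $q\circ\res$, and the Whitney formula finishes
the proof as it does in \cite{Za}. About $K_0(\BB_s)$ we need only the two
facts without which $q$ and $\res$ are not defined: it is spanned by line
bundles, and it does not change under field extensions. No restriction on the
characteristic of $k$ is required. Panin's theorem itself is neither used nor
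reproved.

The bundles and the dimension count in (ii) are not new. The bundles go back to
Quillen \cite[\S8]{Qu} and Panin \cite{Pa94}, and the count is standard for
twisted sheaves (cf.\ \cite{KL}). The idea of expanding a class by means of
Euler characteristics is familiar from \cite{Be}, and a presentation of
$K_0(\BB_s)$ through the Euler characteristic is given in \cite{MS}. The
contribution here is formula (i) and its use in place of Panin's theorem.

The proof of the theorem occupies Sections 3 and 4. In Section 5 we check that
the torsion element of \cite[Prop.~5.2]{Za} can also be obtained without
Panin's theorem.

\section{Preliminaries.}

This section fixes the notation and defines the objects which occur in the
statement of the theorem.

\begin{ntt}
Let $k$ be any field. Choose a split maximal torus and a Borel subgroup
$T\subset B\subset G_s$. We write $\Lambda_r\subset T^*\subset\Lambda$ for the
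root lattice, the character group of $T$ and the weight lattice, $\alpha_i$ for
the simple roots, $\omega_i$ for the fundamental weights and $W$ for the Weyl
group. For $w\in W$ put
$$
\rho_w=\sum_{i\,:\,w^{-1}(\alpha_i)<0}w^{-1}(\omega_i).
$$
These weights will serve only as labels for their classes modulo $T^*$.

Let $\hat G\to G_s$ be the simply connected cover, $Z$ its scheme-theoretic
kernel and $\hat B$ the preimage of $B$. The character group of $Z$ is
$\Lambda/T^*$, and $\bar\lambda$ denotes the image of $\lambda\in\Lambda$ in
it. A finite-dimensional representation of $\hat G$ has \emph{class}
$\tau\in\Lambda/T^*$ if $Z$ acts on it through $\tau$, that is, if all its
weights lie in $\tau$.
\end{ntt}

\begin{ntt}\label{split}
Let $\LL(\lambda)$ be the line bundle on $\BB_s=G_s/B=\hat G/\hat B$ associated
with the character $\lambda$ of $\hat B$, and let $g^\lambda$ be its class in
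$K_0(\BB_s)$. The characteristic map
$$
\cc\colon\zz[\Lambda]\to K_0(\BB_s),\qquad e^\lambda\mapsto g^\lambda,
$$
is surjective (see \cite[2.2]{Za}). Following \cite[Def.~3.1]{Za}, let $\GG_s$
be the quotient of $\zz[\Lambda/T^*]$ by the image of $\ker\cc$, and let
$$
q\colon K_0(\BB_s)\to\GG_s,\qquad g^\lambda\mapsto e^{\bar\lambda},
$$
be the induced ring homomorphism. We shall not need the identification of
$\GG_s$ with $K_0(G_s)$.
\end{ntt}

\begin{ntt}\label{chern}
Let $X$ be a smooth projective variety. We write
$\chi\colon K_0(X)\to\zz$ for the Euler characteristic. The total Chern class
of a vector bundle $M$ of rank $r$ is
$$
c_t(M)=\sum_n c_n(M)\,t^n=\sum_j(-t)^j(1+t)^{r-j}\,[\wedge^jM^\vee];
$$
for a line bundle it equals $1+(1-[M^\vee])t$. It commutes with pull-backs and,
by the Whitney formula, extends to a group homomorphism
$K_0(X)\to1+tK_0(X)[[t]]$. The $\gamma$-filtration is
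$$
\gamma^iK_0(X)=\langle c_{n_1}(b_1)\cdots c_{n_m}(b_m)\mid
n_1+\ldots+n_m\ge i,\ b_j\in K_0(X)\rangle .
$$
Throughout, angle brackets denote the additive span. We put
$\gamma^i(X)=\gamma^iK_0(X)/\gamma^{i+1}K_0(X)$.
\end{ntt}

\begin{ntt}\label{tits}
Fix $\xi\in Z^1(k,G_s)$. Twisting by $\xi$ turns $\BB_s$ into $\BB$, and a
$G_s$-equivariant vector bundle $F$ on $\BB_s$ into a vector bundle ${}_\xi F$
on $\BB$. This operation respects tensor products and equivariant maps, and it
changes nothing over the separable closure $k_{sep}$. Extension of scalars gives
$$
\res\colon K_0(\BB)\to K_0(\BB\times_kk_{sep})=K_0(\BB_s),
$$
which preserves $\chi$ by flat base change.

For $\tau\in\Lambda/T^*$ take a nonzero representation $V$ of class $\tau$. The
group $G_s$ acts on $\End(V)$ by conjugation, and the central simple algebra
${}_\xi\!\End(V)$ is a \emph{Tits algebra}. Its Brauer class $\beta_\xi(\tau)$
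does not depend on $V$, and $\beta_\xi\colon\Lambda/T^*\to\Br(k)$ is a
homomorphism (\cite{Ti71}, \cite[\S27]{KMRT}). Put
$\imath_\tau=\ind\beta_\xi(\tau)$. Then $\imath_0=1$ and
$\imath_{-\tau}=\imath_\tau$.
\end{ntt}

\section{The $K_0$ of a split simple group}

Here we express the map $q$ through Euler characteristics. The cocycle plays no
role in this section.

\begin{lem}\label{relation}
If $V$ is a representation of class $\tau$, then $\dim V\cdot e^\tau=\dim V$ in
$\GG_s$. Consequently,
$$
\chi(g^\nu)\,e^{\bar\nu}=\chi(g^\nu)\quad\text{in $\GG_s$ for every $\nu\in\Lambda$.}
$$
\end{lem}

\begin{proof}
The vector bundle on $\hat G/\hat B$ associated with $V$ is trivial, because
$V$ is a $\hat G$-module. A complete $\hat B$-stable flag in $V$ filters this
bundle by the line bundles $\LL(\mu)$, where $\mu$ runs over the weights of $V$
with multiplicities. So $\dim V=\sum_\mu g^\mu$. Applying $q$ gives the first
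claim.

The group $Z$ acts trivially on $\BB_s$ and through $\bar\nu$ on the fibers of
$\LL(\nu)$. Hence each $H^j(\BB_s,\LL(\nu))$ is a representation of class
$\bar\nu$. Apply the first claim to these and take the alternating sum.
\end{proof}

Let $pt$ be a rational point of $\BB_s$. Using \ref{split}, choose integers
$a_\lambda$, almost all zero, with $[\OO_{pt}]=\sum_\lambda a_\lambda g^\lambda$.

\begin{prop}\label{formula}
For every $x\in K_0(\BB_s)$ we have
$$
q(x)=\sum_\lambda a_\lambda\,\chi(x\,g^\lambda)\,e^{-\bar\lambda}.
$$
\end{prop}

\begin{proof}
Both sides are additive, so we may take $x=g^\mu$. Lemma~\ref{relation} with
$\nu=\mu+\lambda$, multiplied by $e^{-\bar\lambda}$, says that
$\chi(g^{\mu+\lambda})e^{-\bar\lambda}=\chi(g^{\mu+\lambda})e^{\bar\mu}$.
Therefore the right-hand side equals
\[
\sum_\lambda a_\lambda\,\chi(g^{\mu+\lambda})\,e^{\bar\mu}
=\chi\big(\LL(\mu)\otimes\OO_{pt}\big)\,e^{\bar\mu}=e^{\bar\mu}.\qedhere
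\]
\end{proof}

\begin{ex}
For $G_s=PGL_2$ we have $\BB_s=\mathbb P^1$, $\Lambda/T^*=\{0,\sigma\}$ and
$[\OO_{pt}]=1-[\OO(-1)]$. The proposition reads
$q(x)=\chi(x)-\deg(x)\,e^\sigma$. A vector bundle on a conic without rational
points has even degree, so its image lies in $\zz+2\zz e^\sigma$. The next
section extends this argument to every group.
\end{ex}

\begin{rem}\label{presentation}
The following by-product (cf.\ \cite[Lemma~3.3]{Za}) is needed only in
Section 5. Let $J\subset\zz[\Lambda/T^*]$ be the ideal generated by the
elements $\dim V\cdot(1-e^\tau)$, for all $\tau$ and all $V$ of class $\tau$.
Then $\GG_s=\zz[\Lambda/T^*]/J$. Indeed, $J$ vanishes in $\GG_s$ by
Lemma~\ref{relation}. Conversely, the computation in
Proposition~\ref{formula} is valid modulo $J$, so it provides an additive map
$K_0(\BB_s)\to\zz[\Lambda/T^*]/J$ with $g^\mu\mapsto e^{\bar\mu}$. Thus the
image of $\ker\cc$ is contained in $J$.
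\end{rem}

\section{The twisted $\gamma$-filtration.}

We now bring in the cocycle and prove the main theorem.

\begin{dfn}[{\cite[Def.~4.4]{Za}}]
Put $\pi=q\circ\res\colon K_0(\BB)\to\GG_s$. The \emph{twisted
$\gamma$-filtration} is $\gamma_\xi^i\GG_s=\pi(\gamma^iK_0(\BB))$, $i\ge0$.
\end{dfn}

\begin{lem}\label{bundle}
Let $\lambda\in\Lambda$ and $\imath=\imath_{\bar\lambda}$.
\begin{itemize}
\item[(a)] There is a vector bundle $\EE_\lambda$ on $\BB$ which becomes
isomorphic to $\LL(\lambda)^{\oplus\imath}$ over $k_{sep}$.
\item[(b)] For every $b\in K_0(\BB)$ the integer $\chi(\res(b)\,g^\lambda)$ is
divisible by $\imath$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Let $V\ne0$ be a representation of class $-\bar\lambda$. The group $Z$ acts
trivially on $V\otimes\LL(\lambda)$, so this bundle is $G_s$-equivariant. Its
twist $F$ is a module over the algebra $A={}_\xi\!\End(V)$, whose index is
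$\imath$. By Wedderburn's theorem there is an idempotent $p\in A$ such that
$D=pAp$ is a division algebra of dimension $\imath^2$. Over $k_{sep}$ the
element $p$ becomes a projector of rank $\imath$ on $V$. So the direct summand
$\EE_\lambda=pF$ is as required.

(b) We may assume that $b$ is the class of a vector bundle $M$. The algebra $D$
acts on $\EE_\lambda$, so the groups $H^j(\BB,M\otimes\EE_\lambda)$ are vector
spaces over $D$. Hence $\imath^2$ divides
$\chi(M\otimes\EE_\lambda)=\imath\cdot\chi(\res(b)\,g^\lambda)$.
\end{proof}

\begin{prop}\label{image}
We have
$\pi(K_0(\BB))=\langle\imath_\tau e^\tau\mid\tau\in\Lambda/T^*\rangle$.
\end{prop}

\begin{proof}
Apply Proposition~\ref{formula} to $x=\res(b)$. By Lemma~\ref{bundle}(b), each
term $e^{-\bar\lambda}$ appears with a coefficient divisible by
$\imath_{\bar\lambda}=\imath_{-\bar\lambda}$. Conversely,
$\pi([\EE_\lambda])=\imath_{\bar\lambda}e^{\bar\lambda}$.
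\end{proof}

The next lemma is the classical fact about minuscule weights. It serves only to
match the labels used in \cite{Za}.

\begin{lem}\label{labels}
Every element of $\Lambda/T^*$ has the form $\bar\rho_w$ with $w\in W$.
\end{lem}

\begin{proof}
We have $\rho_1=0$ and $\rho_{s_{\alpha_i}}=\omega_i-\alpha_i$, so it suffices
to find $0$ or some $\omega_i$ in each coset of $\Lambda_r$ in $\Lambda$. Take
a shortest element $\lambda$ of the coset. As $W$ preserves lengths and cosets,
we may assume that $\lambda$ is dominant. For any root $\alpha$ the inequality
$|\lambda-\alpha|\ge|\lambda|$ means that $\alpha^\vee(\lambda)\le1$. The
highest coroot involves every simple coroot, so
$\sum_i\alpha_i^\vee(\lambda)\le1$, as required.
\end{proof}

\begin{thm}[{\cite[Thm.~4.5]{Za}}]\label{main}
Let $G_s$ be a split simple linear algebraic group over a field $k$ and let
$\xi\in Z^1(k,G_s)$. Then for all $i\ge0$
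$$
\gamma_\xi^i\GG_s=\Big\langle\prod_{j=1}^m
\binom{\ind\beta_\xi(\bar\rho_{w_j})}{n_j}(1-e^{\bar\rho_{w_j}})^{n_j}
\ \Big|\ n_1+\ldots+n_m\ge i,\ w_j\in W\Big\rangle .
$$
\end{thm}

\begin{proof}
Put $u_{\tau,n}=\binom{\imath_\tau}{n}(1-e^{-\tau})^n$ and let $U^i$ be the span
of the products $u_{\tau_1,n_1}\cdots u_{\tau_m,n_m}$ with $\sum n_j\ge i$. By
Lemma~\ref{labels} and the equality $\imath_{-\tau}=\imath_\tau$, this is the
right-hand side of the theorem. The Whitney formula gives
$\pi(c_n(\EE_\lambda))=u_{\bar\lambda,n}$, so $U^i\subset\gamma_\xi^i\GG_s$.

For the other inclusion consider the homomorphism
$$
q\circ c_t\circ\cc\colon\zz[\Lambda]\to1+t\GG_s[[t]],\qquad
e^\lambda\mapsto1+(1-e^{-\bar\lambda})t .
$$
The image of $e^\lambda$ depends only on $\bar\lambda$, and the homomorphism is
trivial on $\ker\cc$. So it factors through $\GG_s$; in other words,
$q(c_t(x))$ depends only on $q(x)$. Now let $b\in K_0(\BB)$. By
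Proposition~\ref{image} we can write $\pi(b)=\sum m_\tau\imath_\tau e^\tau$ with
$m_\tau\in\zz$, and then
$$
\pi(c_t(b))=\prod_\tau\big(1+(1-e^{-\tau})t\big)^{\imath_\tau m_\tau}
=\prod_\tau\Big(\sum_nu_{\tau,n}t^n\Big)^{m_\tau}.
$$
Since $U^iU^j\subset U^{i+j}$, the series $1+\sum_{n\ge1}f_nt^n$ with
$f_n\in U^n$ form a group. Hence $\pi(c_n(b))\in U^n$ for all $n$, and taking
products we obtain $\gamma_\xi^i\GG_s\subset U^i$.
\end{proof}

\begin{rem}
Simplicity of $G_s$ was used only in Lemma~\ref{labels}. So the equality
$\gamma^i_\xi\GG_s=U^i$ holds for every split semisimple group.
\end{rem}

\section{Torsion in the $\gamma$-filtration.}

We end by applying the theorem to the element found in \cite[Prop.~5.2]{Za},
whose construction follows \cite[Prop.~4.13]{Ka98}. The computation is the one
from \cite{Za}, except that we do not assume that $\res$ is injective, which is
another consequence of Panin's theorem.

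\begin{ntt}\label{order2}
Suppose that $\Lambda/T^*=\{0,\sigma\}$. Then $\imath_\sigma=2^a$ for some $a$,
and $y=1-e^\sigma$ satisfies $y^2=2y$. Let $d$ be the g.c.d.\ of the dimensions
of the fundamental Weyl modules of class $\sigma$. The character of any
representation is an integral polynomial in the fundamental characters, and a
monomial of class $\sigma$ has a factor of class $\sigma$. So $d$ divides the
dimension of every representation of class $\sigma$, and by
Remark~\ref{presentation} the additive order of $y$ in $\GG_s$ is $d$.
\end{ntt}

\begin{prop}
Let $v_2(d)>a\ge3$, where $v_2$ is the $2$-adic valuation. Then
$\gamma_\xi^2\GG_s/\gamma_\xi^3\GG_s\simeq\zz/2\zz$, and each weight $\lambda$
with $\bar\lambda=\sigma$ gives an element of order $2$ in $\gamma^2(\BB)$
which maps to the generator of this group and to zero in $\gamma^2(\BB_s)$.
\end{prop}

\begin{proof}
For $1\le n\le2^a$ we have $v_2\binom{2^a}{n}=a-v_2(n)$. Hence
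$u_{\sigma,n}=\binom{2^a}{n}2^{n-1}y$ lies in $2^a\zz y$ for $n\ge1$ and in
$2^{a+1}\zz y$ for $n\ge3$, while $u_{0,n}=0$ for $n\ge1$. By
Theorem~\ref{main},
\begin{equation}\label{bounds}
\gamma_\xi^2\GG_s\subset2^a\zz y,\qquad\gamma_\xi^3\GG_s\subset2^{a+1}\zz y.
\end{equation}

Two vector bundles $M,M'$ on $\BB$ which are isomorphic over $k_{sep}$ are
isomorphic. Indeed, the isomorphisms form a nonempty open subvariety of the
affine space $\Hom(M,M')$, and $k$ is infinite because $\Br(k)\ne0$. Let
$S\subset\zz[s^{\pm1}]$ consist of the differences $f-f'$ of Laurent
polynomials with nonnegative coefficients for which the direct sums
$f(\LL(\lambda))$, $f'(\LL(\lambda))$ over $k_{sep}$ come from bundles $M,M'$
on $\BB$. Then $S$ is a subring, and $\phi(f-f')=[M]-[M']$ is a well-defined
ring homomorphism $S\to K_0(\BB)$ with $\res\phi(f)=f(g^\lambda)$. Put
$S^n=\phi^{-1}(\gamma^nK_0(\BB))$, $c=1-s^{-1}$ and $h=1-s^{-2}=2c-c^2$.

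The duals and exterior powers of $\EE_\lambda$ and $\EE_{2\lambda}$ are bundles
of the above kind, so the formula in \ref{chern} gives
$c_1(\EE_{2\lambda})=\phi(h)$ and
$c_n(\EE_\lambda)=\phi\big(\binom{2^a}{n}c^n\big)$. Thus $h\in S^1$. For
$1\le n\le2^a$ the group $S^n$ contains $\binom{2^a}{n}c^n$ and $(2^ac)^n$, so
it contains $2^{a-v_2(n)}c^n$. It follows that
$$
\eta=2^{a-1}c^2-2^{a-3}h^2=2^{a-1}c^3-2^{a-3}c^4
$$
lies in $S^2$ (by the first expression) and $2\eta$ lies in $S^3$ (by the
second). The second expression also shows that
$\res\phi(\eta)\in\gamma^3K_0(\BB_s)$, and the first that
$\pi\phi(\eta)=2^{a-1}y^2=2^ay$. In particular both inclusions \eqref{bounds}
are equalities. Since $y$ has order $d$ and $v_2(d)>a$, the quotient
$2^a\zz y/2^{a+1}\zz y$ has order $2$. So the class of $\phi(\eta)$ has the
stated properties.
\end{proof}

\end{document}
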